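\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cS}{\breve{\Sigma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A McShane identity and topological recursion for tight hyperbolic surfaces with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd and Zonneveld showed that the Weil--Petersson volumes of hyperbolic surfaces with tight boundaries obey a deformation of Mirzakhani's recursion, provided that all cone angles are smaller than $\pi$. We prove a recursion of the same form, with an explicit kernel, for the whole range $(0,2\pi)$ of cone angles.

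The proof is geometric, and is new for small angles as well. We establish a McShane identity on every tight surface, and we show that a tight pair of pants consists of two independent ideal triangles with defects. The kernel is Mirzakhani's, shifted by twice the logarithm of the ratio of the widths of these triangles.

As an application, we show that the spectral curve proposed by Turiaci, Usatyuk and Weng for JT gravity with blunt defects computes the volumes of moduli spaces of complete hyperbolic cone surfaces.
\end{abstract}

\section{Introduction}

\subsection{Topological recursion and cone points}

Mirzakhani \cite{Mir} derived her recursion for Weil--Petersson volumes by integrating a generalized McShane identity over moduli space. Its kernel is
\begin{equation}
K_0(x,t)=\frac{1}{1+e^{(x+t)/2}}+\frac{1}{1+e^{(x-t)/2}}.
\end{equation}
The argument extends to cone points of angle at most $\pi$ \cite{TWZ,DN,JL}. It fails for \emph{blunt} cone points, with angle in $(\pi,2\pi)$, because simple closed curves need no longer have geodesic representatives.

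The blunt range has instead been studied by algebraic geometry. The volumes for closed cone surfaces are intersection numbers \cite{AN,ET}, and are piecewise polynomial in the angles with explicit wall-crossing terms \cite{AMN}. In genus $0$ they satisfy a recursion of Zograf type \cite{AG}. Turiaci, Usatyuk \& Weng \cite{TUW} proposed a spectral curve for a gas of blunt defects. Eberhardt \& Turiaci \cite{ET} matched it with the intersection numbers in examples and stated the general case as an open problem.

Budd \& Zonneveld \cite{BZ} considered surfaces whose distinguished boundaries are \emph{tight}, and treated all other boundaries and cone points as defects. For cone angles below $\pi$ they deduced from the Virasoro constraints that the tight volumes satisfy Mirzakhani's recursion with a modified kernel. They asked whether this recursion comes from a decomposition into tight pairs of pants \cite[Section~1.6]{BZ}, and whether tight curves give access to blunt cone points \cite[Section~5.1]{BZ}. We answer both questions affirmatively.

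\subsection{Tight surfaces with arbitrary defects}

A \emph{defect} of type $b\in\Lambda=[0,\infty)\cup i(0,2\pi)$ is a cone point of angle $\theta$ if $b=i\theta$, a cusp if $b=0$, and a \emph{funnel} if $b>0$. By a funnel we mean an end isometric to $\{r>r_0\}$, for some $r_0$, in the metric $\rmd r^2+\cosh^2\!r\,\rmd x^2$ with $x\in\R/b\mathbb{Z}$.

When all cone angles are below $\pi$, every funnel extends down to its core geodesic $r=0$. Funnels are then the same as geodesic boundaries, and the definitions below agree with those of \cite{BZ}. A blunt cone point can move across a core geodesic, so in general we do not require the core to be present.

Let $\Sigma$ be a complete oriented hyperbolic surface of genus $g$, with $n$ labeled geodesic boundaries $\partial_i$ of lengths $L_i>0$ and $p$ labeled defects of types $\mathbf b\in\Lambda^p$. The \emph{capped} surface $\cS$ is obtained by adding one point to each cusp and each funnel. Homotopies and isotopies are taken in $\cS$, so curves may be moved across defects. The boundary $\partial_i$ is \emph{tight} if it is the unique shortest closed curve of $\Sigma$ in its free homotopy class. We write $\tS$ for the preimage of $\Sigma$ in the universal cover of $\cS$, and $d$ for its path metric.

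By the Ehresmann--Thurston principle, the holonomy gives local coordinates on the moduli space of such surfaces. The \emph{Weil--Petersson measure} $\vol$ is the Liouville measure of Goldman's symplectic form \cite{Gol}, normalized to agree with Wolpert's formula \cite{Wol} in the absence of cone points. See \cite{Mon} for the comparison with the K\"ahler definition on closed cone surfaces. Let $T_{g,n,p}(\bL,\mathbf b)$ be the orbifold volume of the set of surfaces whose $n$ boundaries are tight.

\subsection{Generating functions}

A \emph{weight} $\mu$ is a finite sum of Dirac masses on $\Lambda$ whose coefficients are formal variables. We set
\begin{equation}
T_{g,n}(\bL)=T_{g,n}(\bL;\mu]=\sum_{p\geq0}\frac1{p!}\int T_{g,n,p}(\bL,\mathbf b)\,\rmd\mu(b_1)\cdots\rmd\mu(b_p),
\end{equation}
with $T_{0,1}=T_{0,2}=0$. We sum measures over defects in the same way. All statements about such series, including positivity and finiteness, are meant coefficient by coefficient. They are thus statements about each fixed list of defects.

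For cone angles $\theta_1,\ldots,\theta_k$, let $\Theta=2\pi-\sum_j(2\pi-\theta_j)$. If it is positive, this is the angle of the cone point obtained by merging them. Define
\begin{align}
Z(r;\mu]={}&\frac{\sqrt r}{\sqrt2\pi}J_1(2\pi\sqrt{2r})-\int I_0(b\sqrt{2r})\,\rmd\mu(b)\nonumber\\
&-\sum_{k\geq2}\frac1{k!}\int_{\Theta>0}\Big(\frac{\Theta}{\sqrt{2r}}\Big)^{k-1}J_{k-1}(\Theta\sqrt{2r})\,\rmd\mu(i\theta_1)\cdots\rmd\mu(i\theta_k).\label{eq:Z}
\end{align}
The first line is the function used in \cite{BZ}. The second line vanishes if there are no blunt cone points. Let $R=R[\mu]$ be the series without constant term that solves $Z(R;\mu]=0$, and put
\begin{equation}\label{eq:eta}
M_k=\frac{\partial^{k+1}Z}{\partial r^{k+1}}(R;\mu],\qquad \eta(u)=\sum_{k\geq0}\frac{M_k\,u^{2k}}{(2k+1)!!}.
\end{equation}

\subsection{Main results}

We write $\bL_I$ for the lengths with index in $I$, and $\bL_{\widehat I}$ for the remaining ones.

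\begin{theorem}\label{thm:rec}
Let $\mu$ be any weight on $\Lambda$, and let $n\geq1$ and $2g-2+n>0$. Then $T_{g,n}(\bL)$ is a polynomial of degree $3g-3+n$ in $L_1^2,\ldots,L_n^2$. We have
\begin{equation}\label{eq:initial}
T_{0,3}=\frac1{M_0},\qquad T_{1,1}(L)=\frac{L^2}{48M_0}-\frac{M_1}{24M_0^2},
\end{equation}
and in all other cases
\begin{align}
2L_1T_{g,n}(\bL)={}&\int_0^{L_1}\!\rmd t\int_0^\infty\!\!\int_0^\infty xy\,K(x+y,t)\Big[T_{g-1,n+1}(x,y,\bL_{\widehat{\{1\}}})\nonumber\\
&\qquad\qquad+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{2,\ldots,n\}}}T_{g_1,1+|I|}(x,\bL_I)\,T_{g_2,1+|J|}(y,\bL_J)\Big]\rmd x\,\rmd y\nonumber\\
&+\sum_{j=2}^n\int_0^{L_1}\!\rmd t\int_0^\infty x\,\big(K(x,t+L_j)+K(x,t-L_j)\big)\,T_{g,n-1}(x,\bL_{\widehat{\{1,j\}}})\,\rmd x.\label{eq:rec}
\end{align}
The kernel is
\begin{equation}\label{eq:kernel}
K(x,t)=\int_\R K_0(x+z,t)\,\rmd X(z),
\end{equation}
where $X$ is a finite positive measure on $\R$, determined by
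\begin{equation}\label{eq:Xhat}
\int_\R e^{-uz}\,\rmd X(z)=\frac{\sin2\pi u}{2\pi u\,\eta(u)},\qquad |u|<\tfrac12.
\end{equation}
\end{theorem}

For cone angles below $\pi$ this is \cite[Theorem~2]{BZ}. The general case is not its analytic continuation. For example, with $\Theta_+=\max(\theta_1+\theta_2-2\pi,0)$,
\[
T_{0,3,2}(\bL,i\theta_1,i\theta_2)=10\pi^4-3\pi^2(\theta_1^2+\theta_2^2)+\tfrac12\theta_1^2\theta_2^2+\tfrac18(\theta_1^4+\theta_2^4)+\pi^2\Theta_+^2-\tfrac18\Theta_+^4 .
\]

\begin{corollary}\label{cor:curve}
For every weight on $\Lambda$, the transforms $\omega_{g,n}(\mathbf z)=\int T_{g,n}(\bL)\prod_iL_ie^{-z_iL_i}\rmd L_i$ are the topological recursion invariants of the curve $x=z^2$, $y=2z\,\eta(z)$, normalized as in \cite[Theorem~3]{BZ}. Moreover $T_{g,n}=M_0^{2-2g-n}\,\mathcal P_{g,n}(\bL,M_1/M_0,M_2/M_0,\ldots)$, where $\mathcal P_{g,n}$ are the polynomials of \cite[Theorem~4]{BZ}.
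\end{corollary}

The recursion is the integral of an identity that holds on each surface. Let $P$ be a pair of pants with defects, each of whose three boundaries has minimal length in its class. Let $\alpha,\beta:\R\to\widetilde P$ be unit-speed lifts of its $i$th and $j$th boundary, with the boundary orientation, that are joined by a lift of the simple arc between these boundaries. Set
\begin{align}
S_{ij}(P)=\tfrac12\lim_{t\to\infty}\big[&d(\alpha(t),\beta(t))+d(\alpha(-t),\beta(-t))\nonumber\\
&-d(\alpha(t),\beta(-t))-d(\alpha(-t),\beta(t))\big].\label{eq:S}
\end{align}
Without defects this is the length of the orthogonal projection of $\beta$ onto $\alpha$.

Consider the isotopy classes of embedded pairs of pants in $\cS$ whose first boundary is $\partial_1$. Let $\mathcal C$ consist of those whose other two boundaries are essential and non-peripheral, and $\mathcal C_j$ of those whose second boundary is $\partial_j$. We represent each class by a pair of pants bounded by shortest curves, chosen arbitrarily if there are ties.

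\begin{theorem}\label{thm:mcshane}
Let $n\geq1$, $2g-2+n>0$ and $(g,n)\neq(0,3)$. Every surface with tight boundaries and arbitrary defects satisfies
\begin{equation}\label{eq:mcshane}
L_1=\sum_{P\in\mathcal C}\big(L_1-S_{12}(P)-S_{13}(P)\big)+\sum_{j=2}^n\sum_{P\in\mathcal C_j}\big(L_1-S_{13}(P)\big),
\end{equation}
and all summands are non-negative.
\end{theorem}

The measure $X$ has a geometric meaning too. A \emph{tight triangle} is an ideal hyperbolic triangle with defects in its interior, such that each side is a shortest path between any two of its points. There is a unique choice of horocycles at the three vertices for which each side has signed length zero between its two horocycles. Develop the $i$th spike so that its horocycle is at height $1$ in the upper half-plane. The spike then lies between two vertical lines, whose Euclidean distance is the \emph{width} $w_i$. Without defects all widths are $1$.

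\begin{theorem}\label{thm:triangles}
There is a measure $m$ on tight triangles, invariant under cyclic relabeling, such that for every $\bL\in\R_{>0}^3$ gluing two triangles identifies $m\otimes m$ with the Weil--Petersson measure on tight pairs of pants, up to null sets. The measure $X$ is the image of $m\otimes m$ under $2\log(w/w')$, where $w$ and $w'$ are the first widths of the two triangles.
\end{theorem}

Finally, let $V_{g,n}(\bL)$ be the generating function of the volumes of complete surfaces with defects and with $n$ distinguished funnels of types $L_1,\ldots,L_n$. No tightness is imposed here.

\begin{theorem}\label{thm:volumes}
For every weight on $\Lambda$, $n\geq1$ and $2g-2+n>0$,
\begin{equation}\label{eq:VT}
V_{g,n}(\bL)=\int T_{g,n}(\boldsymbol\ell)\prod_{i=1}^n\big(\ell_iH(L_i,\ell_i)+\delta(\ell_i-L_i)\big)\rmd\ell_i,
\end{equation}
where
\begin{equation}\label{eq:H}
H(L,\ell)=\mathbf 1_{\{\ell<L\}}\sum_{k\geq0}\frac{R^{k+1}}{k!\,(k+1)!}\Big(\frac{L^2-\ell^2}{2}\Big)^k.
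\end{equation}
These volumes equal the intersection numbers \eqref{eq:ET} of Eberhardt \& Turiaci. When the defects are cone points, their Laplace transforms are the invariants of the spectral curve of \cite{TUW}.
\end{theorem}

\subsection{Idea of the proofs}

We measure subsets of $\partial\tS$ by cross ratios of distances, in the manner of Otal \cite{Otal}. Labourie \& McShane \cite{LM} proved McShane identities for H\"older cross ratios, but no such regularity is available here, because shortest paths jump across defects. We use invariance under deck transformations to show that the limit set has no mass. This gives an analogue of Basmajian's identity \cite{Bas}, and grouping its terms gives Theorem~\ref{thm:mcshane}. The relation between these two kinds of identity is discussed in \cite{VY}.

To integrate the summands, we cut a tight pair of pants along minimizing geodesics that spiral towards its boundaries. This is modeled on the decomposition of planar maps by Bouttier, Guitter \& Miermont \cite{BGM}. Comparing different triangulations yields \eqref{eq:kernel}. Gap functions shifted by invariants of triangles also appear in higher Teichm\"uller theory \cite{HS}.

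The moments of $X$ are then fixed by genus-$0$ volumes. We compute these with the spine construction \cite{BE}, extending the tree bijections of Budd \& Curien \cite{BC}, Budd, Meeusen \& Zonneveld \cite{BMZ} and Zonneveld \cite{Zon} to cone points.

\subsection{Discussion}

For defects that are cusps or geodesic boundaries, it is shown in \cite{BMZ} that the right-hand side of \eqref{eq:Xhat} describes a difference of distances between three cusps. That result settles a conjecture of \cite{BZ}, but leaves the interpretation of the recursion by pairs of pants heuristic. Theorems~\ref{thm:mcshane} and~\ref{thm:triangles} supply this interpretation. A bijective topological recursion for maps is given in \cite{BGMe}.

The proofs of Theorems~\ref{thm:rec}, \ref{thm:mcshane} and~\ref{thm:triangles} use no intersection theory. They need a boundary of positive length, and we reach closed surfaces only through the intersection numbers of Section~\ref{sec:JT}.

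\subsection{Outline}

Section~\ref{sec:decomp} describes how the measure and the tightness condition behave under cutting. Section~\ref{sec:mcshane} proves Theorem~\ref{thm:mcshane}. Sections~\ref{sec:cylinder} and~\ref{sec:pants} treat cylinders and pairs of pants. Section~\ref{sec:rec} proves the recursion, and Section~\ref{sec:JT} completes the proof of Theorem~\ref{thm:volumes}.

\section{Decomposition of surfaces with defects}\label{sec:decomp}

\subsection{Haar measure and corner coordinates}

Let $G=\mathrm{SL}_2(\R)$ carry the Haar measure $\rmd U=|U_{11}|^{-1}\rmd U_{11}\rmd U_{12}\rmd U_{21}$, and let $\delta_G$ be the corresponding Dirac mass at $\pm1$. Consider a surface with $N$ \emph{holes} (boundaries and defects), at least one of which is a boundary or a funnel. Its holonomy lifts to $G$. It is irreducible, since it is either non-elementary Fuchsian or contains both an elliptic and a hyperbolic element.

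Choose an embedded graph whose faces are discs with at most one hole each, and describe a flat connection by its transports along the links. Near a given holonomy we define the quotient measure
\begin{equation}
\Omega=\prod_{\text{links}}\rmd U\prod_{\text{empty faces}}\delta_G(U_f)\prod_{\text{holes}}\delta\big(\tr U_j\mp2\cosh\tfrac{b_j}2\big)\Big/\prod_{\text{vertices}}\rmd U .
\end{equation}
Here $U_f$ and $U_j$ are the holonomies around the faces, $b_j$ is the length or type of the hole, and the signs are those of the given lift. By invariance of Haar measure, $\Omega$ does not depend on the graph.

Suppose that disjoint arcs with endpoints on the boundary cut $\cS$ into discs, which we call \emph{cells}. A \emph{corner} is a boundary segment between consecutive ends of arcs. At each boundary choose an eigenline of its holonomy; this amounts to a direction of spiraling. Assume that the two eigenlines at the ends of each arc are distinct, and choose from them a basis of determinant $1$. It is unique up to sign and up to $D(\sigma)=\mathrm{diag}(e^\sigma,e^{-\sigma})$. The bases on consecutive sides of a cell, meeting at a corner $c$, are related by
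\[
\pm A(h_c,t_c),\qquad A(h,t)=\begin{pmatrix}e^t&h\\0&e^{-t}\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For a cell $f$ with $q$ defects, let $A_f$ be the ordered product of these matrices, and put
\[
\Omega_f=\delta_G(A_f^{-1}U_1\cdots U_q)\prod_{j=1}^q\delta\big(\tr U_j\mp2\cosh\tfrac{b_j}2\big)\,\rmd U_j.
\]

\begin{lemma}\label{lem:corner}
In these coordinates
\begin{equation}
\Omega=\prod_{i=1}^n\delta\Big(\sum_{c\subset\partial_i}t_c\mp\tfrac{L_i}2\Big)\prod_{c}\rmd h_c\,\rmd t_c\prod_f\Omega_f\Big/\prod_{\text{arcs}}\rmd\sigma ,
\end{equation}
where the signs are given by the directions of spiraling.
\end{lemma}
\begin{proof}
Use the graph with a vertex on each arc, a link along each corner and a loop around each defect. In a gauge near the one just described, let the two eigenlines at a vertex have slopes $y,y'$ relative to the basis vectors. At $y=y'=0$ the Haar measure on gauge transformations at this vertex is $\rmd y\,\rmd y'\,\rmd\sigma$. The $j$th link around a boundary is
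\[
\begin{pmatrix}1&0\\y_j&1\end{pmatrix}\begin{pmatrix}e^{t_j}&h_j\\0&e^{-t_j}\end{pmatrix}\begin{pmatrix}1&0\\-y_{j-1}&1\end{pmatrix},
\]
and at zero slopes its Haar measure is $\rmd t_j\,\rmd h_j\,|e^{t_j}\rmd y_j-e^{-t_j}\rmd y_{j-1}|$. The product around the boundary is $2|\sinh\sum_jt_j|\prod_j\rmd t_j\rmd h_j\rmd y_j$. The factors $\rmd y_j$ cancel against the gauge group. The prefactor converts the delta function of the trace into that of $\sum_jt_j$.
\end{proof}

In a triangular cell we can write uniquely $A(h_c,t_c)=D(\sigma_a)A(w_c,0)D(-\sigma_{a'})$, where $a,a'$ are the sides at $c$. Then $t_c=\sigma_a+\sigma_{a'}$ and $\prod\rmd h_c\rmd t_c=2\prod\rmd w_c\prod\rmd\sigma_a$. For a geodesic triangle the $w_c$ are its widths. On triangles with $q$ defects we define
\begin{equation}\label{eq:m}
m=2^q\,\rmd w_1\rmd w_2\rmd w_3\;\Omega_f,\qquad A_f=\prod_{c=1}^3A(w_c,0)=\begin{pmatrix}w_1w_2w_3-w_1-w_3&1-w_1w_2\\w_2w_3-1&-w_2\end{pmatrix}.
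\end{equation}
This measure is cyclically invariant. For $q=0$ the displayed matrix shows that it is the unit mass at $w=(1,1,1)$.

Now cut a pair of pants with $p$ defects into two triangles along three arcs, allowing self-folded triangles. Modulo gauge, each arc carries one variable, the sum of the $\sigma_a$ on its two sides. Up to sign it is half the shear. The three delta functions in Lemma~\ref{lem:corner} fix these variables through a linear system of determinant $\pm2$. Hence, for each distribution of the defects over the two triangles,
\begin{equation}\label{eq:pantsOmega}
\Omega=2^{1-p}\,m\otimes m .
\end{equation}

\subsection{The Weil--Petersson measure}

The next lemma is Witten's formula for the symplectic volume \cite{Wit,HP}. We include a proof to fix the constant.

\begin{lemma}\label{lem:WP}
We have $\vol=2^{4g-4+N}\Omega$. Under cutting along a simple closed geodesic, not parallel to a hole, with length $\ell$ and twist $\tau$, the measure $\vol$ becomes $\rmd\ell\,\rmd\tau$ times the Weil--Petersson measure of the cut surface.
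\end{lemma}
\begin{proof}
Gluing two boundaries with holonomies $U_1,U_2$ adds a link $V$ and a face of weight $\delta_G(U_1VU_2V^{-1})$. Integrating $V$ transversally to the twists $D(\tau/2)$ leaves
\[
(2\sinh\tfrac\ell2)^{-2}\,\delta(\tfrac{\ell_1}2-\tfrac{\ell_2}2)\,\tfrac12\rmd\tau .
\]
Since $\rmd\tr U_1\,\rmd\tr U_2=\frac14(2\sinh\frac\ell2)^2\rmd\ell_1\rmd\ell_2$, we get $\Omega=\frac14\rmd\ell\,\rmd\tau\,\Omega_{\rm cut}$. Cutting lowers the sum of $4g-4+N$ over the components by $2$, so $2^{4g-4+N}\Omega$ obeys the stated cutting rule. By \eqref{eq:pantsOmega} it gives mass $1$ to a pair of pants without defects. By Wolpert's formula it therefore equals $\vol$ on Fuchsian representations.

Both measures are absolute values of algebraic volume forms along the fibers of the peripheral trace map. These forms are defined wherever the representation is irreducible and the peripheral holonomies are not central. The character variety of a free group is irreducible, and the Fuchsian representations are Zariski dense in it. So the two measures agree everywhere.
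\end{proof}

\subsection{Shortest cycles}

A path that comes very close to a cone point, or goes very deep into a capped cusp or funnel, and then returns, can be shortened by a definite amount within its homotopy class. This is where we use $\theta<2\pi$. Shortest curves therefore exist, and they are smooth geodesics avoiding a fixed neighborhood of the defects. They do not change if small neighborhoods of the defects are replaced by tall smooth caps.

We can thus use the classical cut-and-paste results of Morse, Hedlund and Freedman--Hass--Scott \cite{Morse,Hed,FHS}. A \emph{line} or \emph{ray} is an isometric embedding of $\R$ or $[0,\infty)$ in $\tS$.
\begin{itemize}
\item[(G1)] A shortest curve in a non-trivial simple class is simple, and its lifts are lines. Two such curves are disjoint or equal if their classes have disjoint representatives.
\item[(G2)] Two distinct lines meet at most once, and not at all if they are asymptotic.
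\item[(G3)] A ray at bounded distance from a lift of a tight boundary is asymptotic to that lift.
\end{itemize}
These statements, and the next lemma, also hold when some distinguished funnels are left uncapped.

\begin{lemma}\label{lem:cut}
\begin{itemize}
\item[(a)] Suppose surfaces are glued in the pattern of a tree along boundary geodesics, each of which is a line in the pieces it bounds. Then each piece embeds isometrically in the union.
\item[(b)] On almost every surface, each non-trivial simple class has a unique shortest curve. Here we exclude cylinders whose two ends have equal length.
\item[(c)] Cut $\Sigma$ along disjoint essential simple closed geodesics, homotopic neither to each other nor to a boundary. All pieces have tight boundaries if and only if $\Sigma$ has tight boundaries and each cutting geodesic is the unique shortest curve in its class.
\end{itemize}
\end{lemma}
\begin{proof}
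(a) A path between two points of a piece visits finitely many pieces. Its excursions into a farthest one can be replaced by segments of a boundary line without increasing the length. Repeat this until the path lies in one piece.

(b) Two shortest curves in one class are disjoint by (G1), and by Gauss--Bonnet there is a defect between them. By Lemma~\ref{lem:WP} their lengths differ almost everywhere. There are countably many topological types of such pairs.

(c) The ``if'' part is immediate. Suppose the pieces are tight. By (G1) and (a), the lifts of all their boundaries are lines in $\tS$, so these curves are shortest in $\Sigma$. By (G1), a second shortest curve in one of these classes would lie inside a piece, contradicting the tightness of that piece.
\end{proof}

\section{The tight McShane identity}\label{sec:mcshane}

\subsection{Cross ratios}

Let $\Sigma$ have tight boundaries. The set $\partial\tS$ is a cyclically ordered union of lines. For points $x_1,\ldots,x_4$ of it in cyclic order, put
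\begin{equation}
\nu([x_1,x_2],[x_3,x_4])=\tfrac12\big(d(x_1,x_3)+d(x_2,x_4)-d(x_1,x_4)-d(x_2,x_3)\big).
\end{equation}
This is non-negative, because a path from $x_1$ to $x_3$ meets every path from $x_2$ to $x_4$. It is additive in each interval and invariant under deck transformations. By monotone limits it extends to intervals that stop at ends of boundary lines, and \eqref{eq:S} reads $S_{ij}=\nu(\alpha,\beta)$. If $I_1,I_2,\ldots$ are disjoint intervals outside $J=[x,y]$, additivity and the triangle inequality give
\begin{equation}\label{eq:bound}
\sum_k\nu(I_k,J)\leq d(x,y).
\end{equation}

Fix a lift $\alpha$ of $\partial_1$, with stabilizer $\Gamma\cong\mathbb Z$. Define on $\tS$
\[
B_\pm(x)=\inf_t\big(d(x,\alpha(\pm t))-t\big),\qquad \chi=\tfrac12(B_+-B_-).
\]
Since $\alpha$ is a line, each infimum is finite and is the limit as $t\to\infty$. We have $\nu(\alpha,[x,y])=\chi(y)-\chi(x)$, and a generator of $\Gamma$ shifts $\chi$ by $L_1$. So one period of $\partial\tS\setminus\alpha$ has mass $L_1$ for $\nu(\alpha,\cdot)$.

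\begin{lemma}\label{lem:basmajian}
We have $L_1=\sum_\beta\nu(\alpha,\beta)$, where $\beta$ runs over the boundary lines other than $\alpha$, modulo $\Gamma$. Consequently $\nu(\alpha,J)=\sum_\beta\nu(\alpha,\beta\cap J)$ for every interval $J$ outside $\alpha$, with the sum over all boundary lines.
\end{lemma}
\begin{proof}
Cut $\cS$ into a disc along finitely many disjoint compact arcs avoiding the defects. Their lifts cut $\tS$ into tiles arranged in a tree. If a lifted arc $a$ does not meet $\alpha$, let $J_a$ be the boundary interval that it separates from $\alpha$. We claim that
\begin{equation}\label{eq:summable}
\sum_{a\bmod\Gamma}\nu(\alpha,J_a)<\infty.
\end{equation}
Each such arc, co-oriented away from $\alpha$, equals $\gamma a_0$ for a deck transformation $\gamma$ and one of finitely many fixed co-oriented lifts $a_0$. Then $\nu(\alpha,J_a)=\nu(\gamma^{-1}\alpha,J_{a_0})$, where $J_{a_0}$ is the interval on the positive side of $a_0$. For fixed $a_0$, arcs that differ modulo $\Gamma$ give different boundary lines $\gamma^{-1}\alpha$. These are disjoint intervals outside $J_{a_0}$, so \eqref{eq:bound} proves \eqref{eq:summable}.

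Let $Y_k$ be the union of the tiles at most $k$ steps away from a tile that meets $\alpha$. It has finitely many tiles modulo $\Gamma$. A period of $\partial\tS\setminus\alpha$ is thus a finite union of segments of boundary lines and of intervals $J_a$ with $a$ on the frontier of $Y_k$. The frontiers for different $k$ are disjoint, so by \eqref{eq:summable} the total mass of these $J_a$ tends to $0$ as $k\to\infty$. This proves the first statement.

For an interval $J$ within a period, the inequality $\nu(\alpha,J)\geq\sum_\beta\nu(\alpha,\beta\cap J)$ holds for $J$ and for the rest of the period. The two inequalities add up to an equality, so both are equalities. Longer intervals follow by additivity.
\end{proof}

Now let $\beta$ be a lift of a shortest curve in an essential, non-peripheral simple class. The side $\Sigma'$ of $\beta$ that contains $\alpha$ is isometrically embedded and has $\beta$ as a boundary line. So $\chi$ is monotone along $\partial\Sigma'\setminus\alpha$, and $\nu(\alpha,\beta)=\sup_\beta\chi-\inf_\beta\chi$. We say that the other side lies \emph{behind} $\beta$.

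\begin{lemma}\label{lem:behind}
We have $\nu(\alpha,\beta)=\sum_{\beta'}\nu(\alpha,\beta')$, where the sum is over the boundary lines of $\tS$ behind $\beta$.
\end{lemma}
\begin{proof}
For $x$ behind $\beta$ we have $B_\pm(x)=\inf_{y\in\beta}(B_\pm(y)+d(y,x))$. It follows that $\inf_\beta\chi\leq\chi(x)\leq\sup_\beta\chi$, so the sum is at most $\nu(\alpha,\beta)$.

Conversely, take $x,y\in\partial\tS\cap\Sigma'$ before and after $\beta$. By monotonicity and Lemma~\ref{lem:basmajian},
\[
\nu(\alpha,\beta)\leq\chi(y)-\chi(x)=\sum_{\beta'}\nu(\alpha,\beta'\cap[x,y]).
\]
Let $x$ and $y$ tend to the two ends of $\beta$, along translates of $\alpha$ under the stabilizer of $\beta$. By dominated convergence only the lines behind $\beta$ remain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mcshane}}

Let $P$ be one of the pairs of pants in \eqref{eq:mcshane}, and $\widetilde P$ its lift adjacent to $\alpha$. For each boundary of $P$ that lies in the interior of $\Sigma$, consider the lifts joined to $\alpha$ by a lift of the simple arc of $P$. They form one $\Gamma$-orbit. Say that a boundary line $\beta'\neq\alpha$ of $\tS$ \emph{belongs} to $P$ if it lies behind none of these lifts. This is a topological condition.

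Every $\beta'$ belongs to exactly one $P$. To see this, give $\cS$ an auxiliary hyperbolic metric with geodesic boundary and no defects. The \emph{gap} of $P$ is the open subset of $\partial_1$ outside the closed orthogonal projections of the lifts just considered. By \cite[Section~4]{Mir} the gaps are disjoint, and they cover all points whose orthogonal geodesic is not simple and infinite. The projection of $\beta'$ is connected, and consists of points whose orthogonal geodesic reaches the boundary. So it lies in exactly one gap.

The boundary of $\widetilde P$ consists of lines of $\tS$, so $\widetilde P$ is isometrically embedded and $S_{1j}(P)$ can be computed in $\tS$. By Lemmas~\ref{lem:basmajian} and~\ref{lem:behind}, the sum of $\nu(\alpha,\beta')$ over the lines that belong to $P$, modulo $\Gamma$, is the summand of $P$ in \eqref{eq:mcshane}. Summing over $P$ gives $L_1$ by Lemma~\ref{lem:basmajian}.\qed

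\section{The half-tight cylinder}\label{sec:cylinder}

A \emph{half-tight cylinder} has genus $0$, one tight boundary of length $\ell$, one uncapped \emph{outer} funnel of type $L$, and $p\geq1$ defects.

\begin{proposition}\label{prop:H}
The generating function of the volumes of half-tight cylinders is the series $H(L,\ell)$ of \eqref{eq:H}.
\end{proposition}

The proof occupies the next three subsections. It follows the strategy of \cite{BMZ,Zon}.

\subsection{The spine}

Let $\alpha$ be the boundary line of $\tS$ and let $B=B_+$. A \emph{descent} is a ray along which $B$ decreases at unit speed. Every limit of shortest paths from a point to $\alpha(t)$, $t\to\infty$, is a descent. Descents are minimizing, so they have no corners and do not pass through cone points. In particular, the only descent from an interior point of a descent is its continuation, which must therefore be such a limit. The radial coordinate far out in the outer funnel is convex, so these limits stay at bounded distance from $\alpha$. By (G3) all descents are asymptotic to $\alpha$.

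Develop a collar of $\alpha$ into the upper half-plane so that $\alpha$ is the imaginary axis, run upwards. Far enough up, the spike between $\alpha$ and a given descent has no defects. It traps the descents that start in it, so these are its vertical lines. The \emph{spine} is the set of points that are not interior to any descent. Developing backwards along descents maps its complement isometrically onto a domain
\[
\{x+iy: x\geq0,\ y>f(x)\}.
\]
On this domain $B=-\log y$ up to a constant, and the deck group acts by powers of $z\mapsto e^\ell z$.

Only finitely many descents start at a given point. Indeed, two with close initial directions enter a trapping spike together, so they develop to asymptotic rays from one point and coincide. Hence $B$ is locally a minimum of finitely many Busemann functions of the hyperbolic plane. The spine is thus a locally finite graph with geodesic edges, one bisecting each angle between consecutive descents.

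Project the spine to $\Sigma$ and add a vertex for each cusp and funnel. The vertex of the outer funnel is the \emph{root}. Flowing backwards along descents retracts the resulting disc onto this graph, which is therefore a plane tree. Every cone point is a vertex. The vertices other than the root and the defects are called \emph{inner}. They have degree at least $3$, so the tree is finite.

Each edge $e$ appears twice in the graph of $f$, as two mirror-image arcs of semicircles of a common radius $1/\lambda_e$. At each end of $e$, let $\varphi\in[0,\pi)$ be the angle between $e$ and the adjacent descents. That end lies at height $\sin\varphi/\lambda_e$. The two angles of an edge satisfy
\begin{equation}\label{eq:delaunay}
\varphi+\varphi'<\pi,
\end{equation}
which says that the edge has positive length. The angles add up to $\pi$ at an inner vertex and to $\theta/2$ at a cone point. In both cases equality of heights determines the ratios of the adjacent $\lambda_e$. At cusps and funnels the angles vanish.

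Consider a funnel vertex $v$ of type $b$ and degree $k$. Let $\ell_v=\ell$ if $v$ is the root, and $\ell_v=0$ otherwise. Its edges have parameters $\lambda_1,\ldots,\lambda_k$, and we set $\lambda_0=e^{\ell_v}\lambda_k$. Between edges $j-1$ and $j$, the graph of $f$ follows the real axis for a length $a_j\geq0$, and not all $a_j$ vanish. In coordinates centered at the feet of its two semicircles, edge $j$ is glued by $x\mapsto x/(1+\lambda_jx)$.

The ideal boundary of the funnel is therefore developed by the ratio of two solutions of $\psi''=\sum_j\lambda_j\delta_j\psi$, where the point masses $\delta_j$ are spaced by the $a_j$. The quotient $\psi'/\psi$ takes values $q_j$ and $q'_j$ at the two ends of the $j$th interval, with
\begin{equation}\label{eq:riccati}
a_j=1/q_j'-1/q_j,\qquad\lambda_j=q_{j+1}-q_j'.
\end{equation}
The monodromy matrix has positive entries and leading eigenvalue $e^{b/2}$. By Perron--Frobenius, \eqref{eq:riccati} has a unique positive solution with $q_{k+1}=e^{-\ell_v}q_1$. The increments of $\log\psi$ and $\log\psi'$ are $u_j=\log(q_j/q_j')\geq0$ and $u'_j=\log(q_{j+1}/q_j')>0$, and they satisfy
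\begin{equation}\label{eq:simplices}
\sum_ju_j=\frac{b+\ell_v}2,\qquad\sum_ju_j'=\frac{b-\ell_v}2.
\end{equation}
They determine the $a_j$ and $\lambda_j$ up to scale. At the root, \eqref{eq:simplices} forces $L>\ell$.

Call the spine \emph{generic} if inner vertices have degree $3$, cone points and cusps have degree $1$, and all $u_j$ are positive. Allot $2(k-2)$ parameters to each inner vertex of degree $k$, and $2(k-1)$ to each other vertex. In any tree the total is $2(p-1)$, the dimension of the moduli space. An inner vertex, cone point or cusp actually carries $k-1$ parameters, and a funnel carries $2(k-1)$ minus the number of vanishing $u_j$. So the non-generic spines form a null set.

Conversely, take a generic tree, with angles and variables $u_j,u'_j$ that satisfy the conditions above. They determine the graph of $f$ up to scaling and translation, and invariance under $z\mapsto e^\ell z$ fixes the translation. Gluing the arcs in pairs gives the prescribed cone points and cusps. It also gives the prescribed funnels: the second eigenvector of the monodromy yields a positive decreasing solution $\psi$, so the ideal boundary develops onto an interval between the two fixed points.

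On the cover of the glued surface, $-\log y$ is a $1$-Lipschitz function that drops by $\ell$ in each period. Every closed curve homotopic to the boundary thus has length at least $\ell$. Equality forces the curve to be vertical throughout, so that it is the boundary. Hence the boundary is tight, the vertical lines are the descents, and the spine is the given tree.

\subsection{The measure on spines}

Apply Lemma~\ref{lem:corner} to the arcs dual to the edges of a generic spine, treating the outer funnel as a defect. The cells correspond to the vertices. For each semicircle, use the frame that sends $0,i,\infty$ to its center, its top and $\infty$. A corner between semicircles with parameters $\lambda,\lambda'$ and centers $x,x'$ then has
\[
h=\sqrt{\lambda\lambda'}\,(x'-x),\qquad t=\tfrac12\log(\lambda/\lambda').
\]
In this gauge $\sum t_c=0$ in every cell except the root, where the sum is $\ell/2$. The gauge parameter $\sigma$ of an arc changes the sums in its two cells by $2\sigma$ and $-2\sigma$. Since the spine is a tree, these conditions fix the gauge, with Jacobian $2^E$ where $E$ is the number of edges. So $\Omega$ is $2^E$ times a product of the following factors.
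\begin{itemize}
\item A cone point or cusp has $t=0$ and $\tr A_f=h$. It contributes $1$.
\item At an inner vertex the integral of $\delta_G(A_f)$ over the $h_c$ is $1$, by \eqref{eq:m}. What remains is $\rmd t_1\rmd t_2$, where $t_1=\frac12\log(\sin\varphi_2/\sin\varphi_3)$ and cyclically. Since $\sum_{i<j}\cot\varphi_i\cot\varphi_j=1$, this equals $\frac14\rmd\varphi_1\rmd\varphi_2$.
\item At a funnel, $h_j=\sqrt{\lambda_{j-1}\lambda_j}\,(a_j+\lambda_{j-1}^{-1}+\lambda_j^{-1})$. The factor is therefore
\[
2^{1-k}e^{\ell_v/2}\,\delta\big(|\tr A_f|-2\cosh\tfrac b2\big)\prod_j\rmd a_j\,\rmd\lambda_j
\]
modulo scaling. By \eqref{eq:riccati}, the Jacobian of $(a,\lambda)$ with respect to $(\log q,\log q')$ is
\[
e^{\sum u'_j}-e^{-\sum u_j}=2e^{-\ell_v/2}\sinh\tfrac b2 .
\]
So the factor is $2^{1-k}\prod_{j<k}\rmd u_j\rmd u_j'$ on the simplices \eqref{eq:simplices}.
\end{itemize}

With $\iota$ inner vertices we have $E=p+\iota$ and $\iota+\sum_v(k_v-1)=p-1$, where the sum is over the funnel vertices and $k_v$ is the degree. By Lemma~\ref{lem:WP}, $\vol=2^{p-2}\Omega$ is then $2^{p-1}$ times Lebesgue measure. Equivalently, each inner vertex has weight $2\,\rmd\varphi_1\rmd\varphi_2$, and each funnel vertex of degree $k$ has integrated weight
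\begin{equation}\label{eq:funnelweight}
\frac{1}{(k-1)!^2}\Big(\frac{b^2-\ell_v^2}2\Big)^{k-1}.
\end{equation}

\subsection{The string equation}

Let $Q(\varphi)$ be the generating function of the subtrees hanging from an edge whose angle at the end nearer the root is $\varphi$. Put $r=Q(0)$. By \eqref{eq:delaunay} and \eqref{eq:funnelweight}, decomposing at the first vertex gives
\begin{equation}\label{eq:Q}
Q(\varphi)=\mu\{i\theta:0<\theta<2\pi-2\varphi\}+\int_{[0,\infty)}I_0(b\sqrt{2r})\,\rmd\mu(b)+2\int_\varphi^\pi(Q*Q)(\varphi')\,\rmd\varphi',
\end{equation}
where $*$ is convolution on $[0,\infty)$. Subtracting the same equation at $\varphi=0$ gives
\[
Q(\varphi)=r-\mu\{i\theta:\theta>0,\ \pi-\tfrac\theta2\leq\varphi\}-2\int_0^\varphi(Q*Q)(\varphi')\,\rmd\varphi'.
\]
We use this equation to extend $Q$ to all $\varphi\geq0$. Put $W(y)=\int_{\theta>0}e^{-(2\pi-\theta)y}\rmd\mu(i\theta)$. The Laplace transform of $Q$ satisfies $y\hat Q=r-W(y/2)-2\hat Q^2$, so
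\begin{equation}\label{eq:Qhat}
\hat Q(y)=\frac{\sqrt{y^2+8r-8W(y/2)}-y}4=\sum_{j\geq0}\frac{(-2)^j(2j)!}{j!\,(j+1)!}\,\frac{(r-W(y/2))^{j+1}}{y^{2j+1}}.
\end{equation}
Inverting term by term,
\[
Q(\pi)=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{\Theta>0}\ \sum_{j\geq\max(0,k-1)}\frac{(-\Theta^2/2)^j\,r^{j+1-k}}{j!\,(j+1-k)!}\,\rmd\mu(i\theta_1)\cdots\rmd\mu(i\theta_k).
\]
This is the expansion of $Z(r;\mu]$ without the contribution of cusps and funnels. By \eqref{eq:Q} it equals $\int_{[0,\infty)}I_0(b\sqrt{2r})\,\rmd\mu(b)$. Hence $Z(r;\mu]=0$, and so $r=R$.

A root of degree $k$ carries a cyclic arrangement of $k$ subtrees, which has weight $R^k/k$. Multiplying by \eqref{eq:funnelweight} and summing over $k$ proves Proposition~\ref{prop:H}.\qed

\subsection{Removing half-tight cylinders}

Cut a surface with $n$ uncapped funnels along the shortest curves homotopic to them. By Lemma~\ref{lem:cut}, this gives almost everywhere a tight surface and $n$ outer pieces, and all such pieces occur. Each outer piece is a half-tight cylinder or a funnel without defects. Lemma~\ref{lem:WP} and Proposition~\ref{prop:H} now prove \eqref{eq:VT}. In the same way, for $L_1>L_2$,
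\begin{equation}\label{eq:V02}
V_{0,2}(L_1,L_2)=H(L_1,L_2)+\int_0^{L_2}H(L_1,\ell)H(L_2,\ell)\,\ell\,\rmd\ell.
\end{equation}

By definition, $V_{0,n}(\bL)$ is the coefficient of $\tau_3\cdots\tau_n$ in $V_{0,2}(L_1,L_2)$ for the weight $\mu+\sum_{j\geq3}\tau_j\delta_{L_j}$. For $n\geq3$ and $L_1>L_2$, equation \eqref{eq:V02} therefore gives
\begin{equation}\label{eq:genus0}
T_{0,n}(\bL)\leq V_{0,n}(\bL)<\infty,\qquad\lim_{\bL\to0}V_{0,n}(\bL)=\partial_\tau^{\,n-2}R[\mu+\tau\delta_0]\Big|_{\tau=0}.
\end{equation}

\section{Tight pairs of pants}\label{sec:pants}

\subsection{Decomposition into tight triangles}

From now on $m$ denotes the restriction of \eqref{eq:m} to tight triangles, summed over defects. We write $\alpha^\pm$ for the two ends of an oriented boundary line $\alpha$.

Fix three arcs that cut the capped pair of pants into two triangles, possibly self-folded, and fix signs $\epsilon_1,\epsilon_2,\epsilon_3$. If a lifted arc joins lifts $\alpha$ of $\partial_i$ and $\beta$ of $\partial_j$, we want to replace it by a line from $\alpha^{\epsilon_i}$ to $\beta^{\epsilon_j}$.

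\begin{proposition}\label{prop:pants}
These lines exist in every tight pair of pants, and they are unique in almost every one. Up to null sets, cutting along them is a bijection onto pairs of tight triangles, and it takes $\vol$ to $m\otimes m$.
\end{proposition}
\begin{proof}
Take shortest paths between points that tend to the two ends. Consider the lifted compact arcs from the proof of Lemma~\ref{lem:basmajian}. Each one that separates the two ends is eventually crossed by all these paths. So a subsequence converges to a line whose two halves stay at bounded distance from $\alpha$ and $\beta$. By (G3) they are asymptotic to $\alpha$ and $\beta$.

Two such lines, or translates of them, either share an end or have unlinked ends. In the second case they cross an even number of times. In both cases they are disjoint or equal, by (G2). They therefore project to disjoint simple geodesics, which cut the surface into two tight triangles.

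If one arc is represented by two lines, these bound an ideal bigon. It contains a defect, and its sides have equal length between horocycles. Apply Lemma~\ref{lem:corner} to the four arcs. Equality of the lengths reads $t_1=t_2$ for the two corners of the bigon. The holonomy of the bigon has trace $h_1h_2-2\cosh(t_1-t_2)$, and it is not central because $h_1,h_2\neq0$. We can vary $t_1-t_2$ while keeping this trace fixed, by adjusting $h_1$ and conjugating the holonomies of the enclosed defects. The boundary lengths are kept fixed by adjusting the $\sigma_a$ in the two triangles. So $t_1-t_2$ has non-zero differential on the moduli space and vanishes only on a null set. There are countably many systems of four arcs, which proves uniqueness almost everywhere.

Conversely, glue two tight triangles with the shears prescribed by $\bL$ and the signs, and take the metric completion. By Lemma~\ref{lem:cut}(a) the sides lift to lines. The boundary lifts are limits of these lines, so they are lines too. The boundaries thus have minimal length, and by Lemma~\ref{lem:cut}(b) they are almost always tight. The measures agree by \eqref{eq:pantsOmega} and Lemma~\ref{lem:WP}.
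\end{proof}

We now \emph{define} $X$ as in Theorem~\ref{thm:triangles}, and $K$ by \eqref{eq:kernel}. The measure $X$ is symmetric. Its total mass $|X|$ equals $T_{0,3}$, which is finite by \eqref{eq:genus0}. With
\[
k(s)=\int\frac{\rmd X(z)}{1+e^{z/2-s}}
\]
we have $k(s)+k(-s)=|X|$, and therefore
\begin{equation}\label{eq:Kk}
K(x,t)=k\big(\tfrac{t-x}2\big)+k\big(\tfrac{-t-x}2\big),\qquad K(x,t)+K(-x,t)=2|X|.
\end{equation}

\subsection{The kernel}

We will use the following fact twice. If $U-V$ is bounded on a finite measure space, then
\begin{equation}\label{eq:laws}
\int(U-V)=\int_\R\big(\mathrm{meas}\{U>a\}-\mathrm{meas}\{V>a\}\big)\,\rmd a .
\end{equation}
So the integral depends only on the separate distributions of $U$ and $V$.

Glue two tight triangles into a quadrilateral with vertices $\xi_1,\ldots,\xi_4$ in cyclic order and with diagonal $\xi_1\xi_3$. Choose horocycles at the vertices and let $d_{ij}$ be the signed distances between them. The shear $s$ and the cross ratio $F_s$, given by
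\[
s=\tfrac12(d_{12}+d_{34}-d_{14}-d_{23}),\qquad F_s=\tfrac12(d_{13}+d_{24}-d_{14}-d_{23}),
\]
do not depend on the horocycles. For fixed $s$ we regard $F_s$ as a function of the two triangles. It is Lipschitz in $s$, uniformly in the triangles. Indeed, after sliding one triangle along the diagonal, a path that crosses it can be repaired by a segment of the diagonal.

\begin{lemma}\label{lem:F}
For all $s,s'\in\R$ we have $\int(F_s-F_{s'})\,\rmd(m\otimes m)=\int_{s'}^sk(a)\,\rmd a$.
\end{lemma}
\begin{proof}
Every $s$ occurs as the shear of an arc in some pair of pants, triangulated by the three arcs that join distinct boundaries. Flipping this arc gives a triangulation by self-folded triangles. The quadrilateral embeds isometrically in the cover, and the new arc lifts to a line $\xi_2\xi_4$. Let $w$, $w'$ and $\bar w_s$ be the widths at $\xi_1$ of the triangles $\xi_1\xi_2\xi_3$, $\xi_1\xi_3\xi_4$ and $\xi_1\xi_2\xi_4$. By Proposition~\ref{prop:pants}, applied to both triangulations, $\bar w_s$ has the same distribution as $w$. In particular its distribution does not depend on $s$.

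The horocyclic segment at $\xi_1$ in a triangle $\xi_1\xi_i\xi_j$ has length $e^{(d_{ij}-d_{1i}-d_{1j})/2}$ times the width. The segment of the third triangle is the union of the other two. After multiplication by $e^{(d_{12}+d_{13}-d_{23})/2}$, this becomes the Ptolemy-type relation
\[
\bar w_s\,e^{F_s}=w+w'e^s .
\]
Hence
\[
F_s-F_{s'}=\log\frac{w+w'e^s}{w+w'e^{s'}}+\big(\log\bar w_{s'}-\log\bar w_s\big).
\]
The last bracket is bounded, because the other terms are. It integrates to zero by \eqref{eq:laws}. The first term integrates to $\int_{s'}^sk$.
\end{proof}

\begin{proposition}\label{prop:gap}
The integrals over all tight pairs of pants with boundary lengths $L_1,L_2,L_3$ are
\begin{align}
\int(L_1-S_{12}-S_{13})\,\rmd\vol&=\int_0^{L_1}K(L_2+L_3,t)\,\rmd t,\label{eq:D}\\
\int(L_1-S_{13})\,\rmd\vol&=\frac12\int_0^{L_1}\big(K(L_3,t+L_2)+K(L_3,t-L_2)\big)\,\rmd t.\label{eq:R}
\end{align}
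\end{proposition}
\begin{proof}
Use the three arcs that join distinct boundaries. Let $\alpha,\beta$ be lifts of $\partial_1,\partial_2$ joined by a lifted arc. The two adjacent cells meet lifts $\gamma,\gamma'$ of $\partial_3$, in the cyclic order $\alpha,\gamma,\beta,\gamma'$. For signs $(\epsilon_1,\epsilon_2,-)$, Proposition~\ref{prop:pants} gives a quadrilateral with vertices $\alpha^{\epsilon_1},\gamma^-,\beta^{\epsilon_2},\gamma'^-$. Its cross ratio is
\[
F^{\epsilon_1\epsilon_2}=\nu\big([\alpha^{\epsilon_1},\gamma^-],[\beta^{\epsilon_2},\gamma'^-]\big).
\]
Just as without defects, the two shears at $\partial_i$ add up to $-\epsilon_iL_i$. So $F^{\epsilon_1\epsilon_2}$ has the distribution of $F_s$ with $s=-\frac12(\epsilon_1L_1+\epsilon_2L_2+L_3)$.

By additivity, $F^{-\epsilon_2}-F^{+\epsilon_2}=\nu(\alpha,[\beta^{\epsilon_2},\gamma'^-])$, which lies in $[0,L_1]$. By \eqref{eq:laws} and Lemma~\ref{lem:F}, its integral is
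\[
\int_{(-L_1-\epsilon_2L_2-L_3)/2}^{(L_1-\epsilon_2L_2-L_3)/2}k(a)\,\rmd a=\frac12\int_0^{L_1}K(L_3+\epsilon_2L_2,t)\,\rmd t.
\]
The intervals $[\beta^-,\gamma'^-]$ and $[\beta^+,\gamma'^-]$ differ by $\beta$. Subtracting the two cases gives
\[
\int S_{12}\,\rmd\vol=\frac12\int_0^{L_1}\big(K(L_3-L_2,t)-K(L_3+L_2,t)\big)\,\rmd t.
\]
The same holds with $2$ and $3$ exchanged. Both claims now follow from \eqref{eq:Kk}.
\end{proof}

\section{The recursion}\label{sec:rec}

\subsection{Integration over moduli space}

We integrate \eqref{eq:mcshane} over the tight surfaces. By Lemma~\ref{lem:cut}, a tight surface with a chosen pair of pants is almost always glued from a tight pair of pants and a tight complement, and all such gluings occur. The defects are distributed freely over the pieces. By Lemma~\ref{lem:WP}, each gluing geodesic of length $x$ contributes $x\,\rmd x$. For $P\in\mathcal C$ there is a factor $\frac12$ for ordering the two interior boundaries.

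Inserting Proposition~\ref{prop:gap} gives \eqref{eq:rec}, for now with values in $[0,\infty]$. For $(g,n)=(1,1)$ it gives
\begin{equation}\label{eq:T11}
2L\,T_{1,1}(L)=\int_0^L\rmd t\int_0^\infty x\,K(2x,t)\,\rmd x.
\end{equation}

Take $g=0$ in \eqref{eq:rec}, and keep only the term with $j=2$ in which all defects lie in the pair of pants. The complement contributes Mirzakhani's polynomial, which has degree $2(n-4)$ in $x$. By \eqref{eq:genus0} this term is finite for every $n$. So the monotone function $k(-x/2)$ decays faster than any power of $x$.

Now $k(-x/2)=Y((x,\infty))$, where the symmetric measure $Y$ is the convolution of $X$ with the logistic law of tail $1/(1+e^{x/2})$. Hence all moments $c_j=\int z^{2j}\,\rmd Y(z)/(2j)!$ are finite. By \eqref{eq:Kk} and the symmetry of $Y$, for $i\geq1$,
\begin{equation}\label{eq:moments}
\int_0^\infty\frac{x^{2i-1}}{(2i-1)!}K(x,t)\,\rmd x=\int\frac{(z+t)^{2i}}{(2i)!}\,\rmd Y(z)=\sum_{j=0}^ic_j\frac{t^{2i-2j}}{(2i-2j)!}.
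\end{equation}
The double integrals in \eqref{eq:rec} reduce to these, since the convolution of $x^{2i-1}/(2i-1)!$ and $x^{2j-1}/(2j-1)!$ is $x^{2i+2j-1}/(2i+2j-1)!$. By induction, every $T_{g,n}$ is finite and is a polynomial of degree $3g-3+n$ in the $L_i^2$. In particular
\begin{equation}\label{eq:initialc}
T_{0,3}=c_0,\qquad T_{1,1}(L)=\frac{c_0L^2}{48}+\frac{c_1}8.
\end{equation}

\subsection{Proof of Theorems~\ref{thm:rec} and~\ref{thm:triangles}}

It remains to compute the $c_j$. Define $\tilde M_k$, $\tilde\eta$ and $\tilde Z$ by
\[
\tilde\eta(z)=\sum_{k\geq0}\frac{\tilde M_kz^{2k}}{(2k+1)!!}=\Big(\sum_{j\geq0}c_jz^{2j}\Big)^{-1},\qquad\tilde Z(\rho)=\sum_{k\geq0}\frac{\tilde M_k\,\rho^{k+1}}{(k+1)!}.
\]

\begin{lemma}\label{lem:inverse}
The series $\sum_{n\geq1}T_{0,n+2}(\mathbf 0)\,\tau^n/n!$ is the compositional inverse of $\tilde Z$.
\end{lemma}
\begin{proof}
Define $a_i=a_i(\tau)$ and $\omega$ by
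\[
L\sum_{n\geq2}\frac{\tau^n}{n!}T_{0,n+1}(L,0,\ldots,0)=\sum_{i\geq1}a_i\frac{L^{2i-1}}{(2i-1)!},\qquad\omega(z)=\sum_{i\geq1}a_iz^{-2i}.
\]
By \eqref{eq:moments}, the genus-$0$ recursion and $T_{0,3}=c_0$ say that
\[
a_{i+1}=[z^{-2i}]\,\frac{(\omega+\tau)^2}{2\tilde\eta}\qquad(i\geq0).
\]
So $(\omega+\tau)^2-2z^2\tilde\eta\,\omega$ contains only positive powers of $z^2$. The same is then true of $y^2$, where $y=z^2\tilde\eta-\tau-\omega$.

We have $y^2=z^4\tilde\eta^2+O(\tau)$. Weierstrass preparation gives $y^2=z^2(z^2-2\rho)\,C(z)^2$, where $\rho=O(\tau)$ and $C=\tilde\eta+O(\tau)$ is a power series in $z^2$. Hence
\[
y\cdot(1-2\rho z^{-2})^{-1/2}=y\sum_{j\geq0}\frac{(2j-1)!!}{j!}\rho^jz^{-2j}=z^2C(z).
\]
The coefficient of $z^0$ gives $\tilde Z(\rho)=\tau$. The coefficient of $z^{-2}$ gives
\[
a_1=\sum_{k\geq0}\frac{2k+3}{(k+2)!}\tilde M_k\rho^{k+2}-\tau\rho=\tau\rho-\int_0^\rho\tilde Z(\rho')\,\rmd\rho'.
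\]
Therefore $\partial_\tau a_1=\rho$, and $\partial_\tau a_1$ is the series in the statement.
\end{proof}

By \eqref{eq:VT}, $V_{0,n}(\bL)\to T_{0,n}(\mathbf 0)$ as $\bL\to0$. So by \eqref{eq:genus0} the series in Lemma~\ref{lem:inverse} is $R[\mu+\tau\delta_0]-R[\mu]$. Since $Z(r;\mu+\tau\delta_0]=Z(r;\mu]-\tau$, this is also the compositional inverse of $\rho\mapsto Z(R+\rho;\mu]$. We conclude that $\tilde M_k=M_k$ for all $k$, that is,
\[
\sum_jc_ju^{2j}=1/\eta(u).
\]
Now \eqref{eq:initialc} becomes \eqref{eq:initial}.

As a series in $\mu$, the function $\eta$ has entire coefficients and constant term $\sin(2\pi u)/(2\pi u)$. The moment series of $Y$ thus converges for $|u|<\frac12$, where it equals the Laplace transform of $Y$. Dividing by the Laplace transform $2\pi u/\sin2\pi u$ of the logistic law gives \eqref{eq:Xhat}. This proves Theorem~\ref{thm:rec} and, together with Proposition~\ref{prop:pants}, Theorem~\ref{thm:triangles}.\qed

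\begin{proof}[Proof of Corollary~\ref{cor:curve}]
The results of \cite{BZ} are formal identities, valid when the weight is any linear functional on even polynomials. Define such a functional by
\begin{align}
\mu^\sharp(f)&=\int f\,\rmd\mu+\sum_{k\geq2}\frac1{k!}\int_{\Theta>0}\mathsf W_{k,\Theta}(f)\,\rmd\mu(i\theta_1)\cdots\rmd\mu(i\theta_k),\nonumber\\
\mathsf W_{k,\Theta}(f)&=\int_0^\Theta\frac{(\Theta^2-\theta^2)^{k-2}}{2^{k-2}(k-2)!}\,f(i\theta)\,\theta\,\rmd\theta.\label{eq:sharp}
\end{align}
Expanding in $r$ shows that $\mathsf W_{k,\Theta}$ takes $b\mapsto I_0(b\sqrt{2r})$ to $(\Theta/\sqrt{2r})^{k-1}J_{k-1}(\Theta\sqrt{2r})$. So \eqref{eq:Z} is the function $Z$ of \cite{BZ} for the weight $\mu^\sharp$. By Theorem~\ref{thm:rec}, our $T_{g,n}$ have the same recursion and initial values as the series of \cite{BZ} at $\mu^\sharp$. The two therefore coincide, and \cite[Theorems~3 and~4]{BZ} apply.
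\end{proof}

\section{JT gravity}\label{sec:JT}

\subsection{Intersection numbers}

For a set $I$ of cone points, let $\Theta_I=2\pi-\sum_{j\in I}(2\pi-\theta_j)$. Let $\delta_I$ be the divisor of $\overline{\mathcal M}_{g,n+p}$ where exactly the points of $I$ lie on a rational tail. Eberhardt \& Turiaci \cite{ET} take as their volumes the numbers
\begin{equation}\label{eq:ET}
\int_{\overline{\mathcal M}_{g,n+p}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_iL_i^2\psi_i+\frac12\sum_jb_j^2\psi_{n+j}+\frac12\sum_{I\in\mathcal S}\Theta_I^2\,\delta_I\Big),
\end{equation}
where $\mathcal S$ is the family of sets with $|I|\geq2$ and $\Theta_I>0$. Without the last sum, this is Mirzakhani's polynomial \cite{Mir2}. The next lemma is in essence the wall-crossing formula of Anagnostou, Mullane \& Norbury \cite{AMN}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:wall}
For $2g-2+n>0$, the generating function of \eqref{eq:ET} with weight $\mu$ equals the generating function of Mirzakhani's polynomials with weight $\mu^\sharp$.
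\end{lemma}
\begin{proof}
Allow $\mathcal S$ to be any subfamily that is closed under taking subsets of size at least $2$. We claim that \eqref{eq:ET} is a sum over collections of disjoint members of $\mathcal S$. The term of a collection is obtained from Mirzakhani's polynomial, with each member $I$ replaced by a single point, by applying $\mathsf W_{|I|,\Theta_I}$ to the length of that point. The lemma follows from this claim by the exponential formula.

We use induction on $|\mathcal S|$. Let $I$ be a maximal member, of size $k$, and replace the coefficient of $\delta_I$ by $\theta^2/2$. The derivative of \eqref{eq:ET} with respect to $\theta^2/2$ is an integral over
\[
\delta_I\cong\overline{\mathcal M}_{0,k+1}\times\overline{\mathcal M}_{g,n+p-k+1}.
\]
Here $\delta_I$ restricts to $-\psi_*-\psi_*'$, where $\psi_*,\psi'_*$ belong to the two branches of the node. The classes $\delta_J$ with $J$ neither contained in $I$ nor disjoint from it restrict to zero. On the second factor we obtain \eqref{eq:ET} for the members of $\mathcal S$ disjoint from $I$, with the node as a point of length $i\theta$.

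On the first factor the exponent is $\frac12(\Theta_I^2-\theta^2)\psi_*$, because of the relation
\[
2\pi^2\kappa_1+\frac12\sum_{\emptyset\neq J\subseteq I}\Theta_J^2\,\delta_J=0,\qquad\text{where }\delta_{\{j\}}=-\psi_j,\quad\delta_I=-\psi_*.
\]
It suffices to check this on the one-dimensional boundary strata, which span $H_2$ \cite{Keel}. Such a stratum partitions the marked points into four blocks $A,B,C,D$, with the node in $D$. Twice the degree of the left-hand side on it is
\[
\Theta_\emptyset^2-\Theta_A^2-\Theta_B^2-\Theta_C^2+\Theta_{A\cup B}^2+\Theta_{A\cup C}^2+\Theta_{B\cup C}^2-\Theta_{A\cup B\cup C}^2.
\]
This is a third difference of a quadratic function, so it vanishes.

Since $\int\psi_*^{k-2}=1$, the first factor contributes $(\Theta_I^2-\theta^2)^{k-2}/(2^{k-2}(k-2)!)$. Integrating against $\theta\,\rmd\theta$ from $0$ to $\Theta_I$ gives the terms of the collections that contain $I$. The value at $\theta=0$ gives the others.
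\end{proof}

\subsection{Proof of Theorem~\ref{thm:volumes}}

Equation \eqref{eq:VT} was proved in Section~\ref{sec:cylinder}. By \cite[Proposition~7 and Lemma~11]{BZ}, the generating function of Mirzakhani's polynomials with weight $\mu^\sharp$ is given by the same formula. The series $R$ and $T_{g,n}$ in the two formulas agree, by the proof of Corollary~\ref{cor:curve}. So by Lemma~\ref{lem:wall} our volumes equal \eqref{eq:ET}. Moreover, by \cite[Lemma~20]{BZ},
\[
\int V_{g,n}(\bL)\prod_iL_ie^{-z_iL_i}\,\rmd L_i=\omega_{g,n}(\mathbf u)\prod_i\frac{z_i}{u_i},\qquad u_i=\sqrt{z_i^2-2R}.
\]
These are the invariants of Corollary~\ref{cor:curve}, written in the coordinate $z$.

It remains to identify the curve when the defects are cone points. Termwise integration of \eqref{eq:eta} gives
\[
u\,\eta(u)=\int_0^{u^2/2}\frac{Z'(R+s;\mu]}{\sqrt{u^2-2s}}\,\rmd s.
\]
By \eqref{eq:Qhat}, $Z(r;\mu]$ is the inverse Laplace transform $\int\frac{\rmd y}{2\pi i}\,e^{2\pi y}\big(\sqrt{y^2+2r-2W(y)}-y\big)$, understood termwise. Put $E_0=-2R$ and $u=i\sqrt{E-E_0}$. Integrating over $s$ yields
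\[
\frac{u\,\eta(u)}{2\pi i}=\frac1{2\pi}\int\frac{\rmd y}{2\pi i}\,e^{2\pi y}\,\operatorname{artanh}\sqrt{\frac{E-E_0}{y^2-2W(y)-E_0}}.
\]
This is the density of states that defines the spectral curve of \cite{TUW}, in the form given in the introduction of \cite{ET}.\qed

\medskip
Lemma~\ref{lem:wall} also covers $n=0$ and $g\geq2$. For cone points and cusps, \eqref{eq:ET} is then the Weil--Petersson volume of the moduli space of cone surfaces without boundary \cite{AN,AMN}. By \cite[Theorem~4]{BZ} its generating function is $M_0^{2-2g}\,\mathcal P_{g,0}(M_1/M_0,M_2/M_0,\ldots)$, with the moments \eqref{eq:eta}. So the last formula of Corollary~\ref{cor:curve} holds for these surfaces too.

\begin{thebibliography}{99}\small
\bibitem{AMN} L.~Anagnostou, S.~Mullane, P.~Norbury, \emph{Weil--Petersson volumes, stability conditions and wall-crossing}, arXiv:2310.13281.
\bibitem{AN} L.~Anagnostou, P.~Norbury, \emph{Volumes of moduli spaces of hyperbolic surfaces with cone points}, arXiv:2212.13701.
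\bibitem{AG} M.~Ancona, D.~Gayet, \emph{A recursion for the volume of the moduli space of hyperbolic spheres}, arXiv:2605.19788.
\bibitem{Bas} A.~Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993).
\bibitem{BGMe} G.~Borot, A.~Giacchetto, L.~Merkens, \emph{A bijective topological recursion for maps}, arXiv:2608.00117.
\bibitem{BGM} J.~Bouttier, E.~Guitter, G.~Miermont, \emph{Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants}, Ann. H. Lebesgue 5 (2022).
\bibitem{BE} B.~Bowditch, D.~Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988).
\bibitem{BC} T.~Budd, N.~Curien, \emph{Random punctured hyperbolic surfaces \& the Brownian sphere}, preprint (2025).
\bibitem{BMZ} T.~Budd, T.~Meeusen, B.~Zonneveld, \emph{A tree bijection for the moduli space of genus-0 hyperbolic surfaces with boundaries}, arXiv:2512.09722.
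\bibitem{BZ} T.~Budd, B.~Zonneveld, \emph{Topological recursion of the Weil--Petersson volumes of hyperbolic surfaces with tight boundaries}, arXiv:2307.04708.
\bibitem{DN} N.~Do, P.~Norbury, \emph{Weil--Petersson volumes and cone surfaces}, Geom. Dedicata 141 (2009).
\bibitem{ET} L.~Eberhardt, G.~J.~Turiaci, \emph{2D dilaton gravity and the Weil--Petersson volumes with conical defects}, arXiv:2304.14948.
\bibitem{FHS} M.~Freedman, J.~Hass, P.~Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982).
\bibitem{Gol} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).
\bibitem{Hed} G.~Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932).
\bibitem{HP} M.~Heusener, J.~Porti, \emph{Holomorphic volume forms on representation varieties of surfaces with boundary}, arXiv:1804.07504.
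\bibitem{HS} Y.~Huang, Z.~Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, arXiv:1901.02032.
\bibitem{JL} H.~Jiang, L.~Liu, \emph{Recursion formula for the volumes of moduli spaces of compact hyperbolic surfaces with cone points}, arXiv:2603.11785.
\bibitem{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).
\bibitem{LM} F.~Labourie, G.~McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, arXiv:math/0611245.
\bibitem{Mir} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).
\bibitem{Mir2} M.~Mirzakhani, \emph{Weil--Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Mon} G.~Mondello, \emph{Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points}, Contemp. Math. 510 (2010).
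\bibitem{Morse} M.~Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924).
\bibitem{Otal} J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990).
\bibitem{TWZ} S.~P.~Tan, Y.~L.~Wong, Y.~Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. 72 (2006).
\bibitem{TUW} G.~J.~Turiaci, M.~Usatyuk, W.~W.~Weng, \emph{2D dilaton-gravity, deformations of the minimal string, and matrix models}, Class. Quantum Grav. 38 (2021).
\bibitem{VY} N.~Vlamis, A.~Yarmola, \emph{Basmajian's identity in higher Teichm\"uller--Thurston theory}, arXiv:1504.00649.
\bibitem{Wit} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. 141 (1991).
\bibitem{Wol} S.~Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. 107 (1985).
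\bibitem{Zon} B.~Zonneveld, \emph{A tree bijection for cusp-less planar hyperbolic surfaces}, arXiv:2512.10673.
\end{thebibliography}

\end{document}
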